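\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\im}{\mathrm{i}}

\title{Modular Invariance and the Gauge Group\\ of Twistor-String Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the gauge groups for which heterotic twistor-string theory admits modular invariant loop integrands. At genus one, modular invariance fixes the character of the $c=28$ matter sector to be $E_{14}/\eta^{28}$. This character has four currents, so the gauge algebra is that of $U(1)^4$ or $SU(2)\times U(1)$, the two cases in which $\cN=4$ conformal supergravity is free of spacetime anomalies. We prove that there is no further obstruction. For both algebras, at any non-zero levels, there are modular invariant current correlators at every genus and multiplicity which factorize correctly on the poles of the string measure. They cannot come from a unitary matter theory. In particular, the realization by 28 free fermions has a global anomaly that no sum over spin structures removes.
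\end{abstract}

\section{Introduction}

The twistor-strings of Witten~\cite{Witten} and Berkovits~\cite{Berkovits} describe $\cN=4$ super Yang-Mills coupled to conformal supergravity~\cite{BW} in terms of holomorphic curves in $\bP^{3|4}$. Mason and Skinner~\cite{MS} obtained this theory from a closed heterotic string, built on a twisted $(0,2)$ model with target $\bP^3$. They showed that its local worldsheet anomalies cancel when the matter sector carrying the gauge currents has central charge 28, and they recovered the tree amplitudes of~\cite{Witten,RSV}.

The condition $c=28$ has been a source of difficulty from the start. In spacetime, the Weyl anomaly~\cite{FT} and the $SU(4)_R$ anomaly~\cite{RvN} of conformal supergravity coupled to a gauge group $G$ are both proportional to $\dim G-4$ (see~\cite{KT} for a recent account). Only $U(1)^4$ and $SU(2)\times U(1)$ are therefore allowed. Berkovits and Witten~\cite{BW} pointed out that the central charge condition gives no sign of this restriction. Mason and Skinner expected that modular invariance would narrow the choice, but left the question open.

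Several ingredients of an answer are available. Movshev~\cite{Movshev} identified the Berezinian of the space of smooth curves in $\bP^{3|4}$ with the fourteenth power of the Hodge bundle. Dolan and Goddard~\cite{DG1,DG2} computed one-loop integrands of the open model and torus correlators of a general current algebra, leaving the gauge group undetermined. Other closed twistor-strings were studied in~\cite{RE,Skinner}. Following Friedan and Shenker~\cite{FS}, Codogni and Carpi~\cite{Codogni,CC} constructed sections of powers of the Hodge bundle at all genera from holomorphic vertex operator algebras. Such algebras have $c\in8\bZ$, so that construction does not reach the twistor-string. As far as we know, no modular invariant loop integrand has been found for the $c=28$ theory, and $\dim G=4$ has not been derived on its worldsheet.

In this paper we do both. The string measure has only double poles on the boundary of moduli space, so its singularities involve only the matter states of weight zero and one. We ask for current correlators that are modular invariant, that are the usual ones on the sphere, and that factorize on these states. The precise conditions are given in section~\ref{conditions}, where we call a solution a \emph{modular current system}. Our main result is the following.

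\begin{quote}
{\bf Theorem.} \emph{Let $\fg$ be a complex reductive Lie algebra with a non-degenerate invariant symmetric form $\kappa$. A modular current system for $(\fg,\kappa)$ exists if and only if $\dim\fg=4$, that is, $\fg=\bC^4$ or $\fg=\mathfrak{sl}_2\oplus\bC$. Its torus partition function is then $E_{14}/\eta^{28}$, and its torus correlators of up to nine currents are unique.}
\end{quote}

The worldsheet and spacetime conditions on the gauge algebra thus coincide. The theorem gives twistor-string integrands at every genus. It concerns integrands only: we do not construct an operator algebra behind the correlators, and we do not choose the integration contour. We will in fact see that no unitary operator algebra can exist.

The necessity of $\dim\fg=4$ follows from a residue theorem, of the kind Schellekens and Warner~\cite{SW} used to derive anomaly cancellation in the physical heterotic string. Sufficiency is the harder part. Fixing chiral amplitudes by modularity and factorization is a familiar strategy at low genus~\cite{DP,GV}, where the relevant modular forms can be listed. We replace such lists by Koll\'ar's injectivity theorem~\cite{Kollar}, which reduces the obstruction at any genus to a Ward identity on a single curve.

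The paper is organized as follows. Section~\ref{review} recalls the measure of the heterotic model. In section~\ref{torus} we derive the constraints from genus one. Section~\ref{factor} formulates factorization independently of coordinates, and section~\ref{allgenus} constructs the correlators at all genera. We assemble the integrands and give explicit one-loop formulae in section~\ref{integrands}. Section~\ref{discussion} discusses what remains open.

\section{A review of the twistor-string measure}
\label{review}

Let $\fM_{g,n}$ be the moduli stack of connected nodal curves of genus $g$ with $n$ distinct smooth marked points $x_i$, with no stability condition. It is smooth, and the singular curves form a normal crossing divisor $\delta$. When $2g-2+n>0$ it contains the proper stack $\Mb_{g,n}$ of stable curves. A section of a line bundle on $\fM_{g,n}$ is a choice of section for every family of curves, compatible with pullback and with isomorphisms. Modular invariance is part of this compatibility.

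We write $\omega$ for the dualizing sheaf of a curve $\Sigma$, $\lambda$ for the determinant of its cohomology (the Hodge line bundle), and $L_i$ for the cotangent line at $x_i$. The canonical bundle of $\Mb_{g,n}$ is $K\cong\lambda^{13}\otimes L_1\cdots L_n(-2\delta)$~\cite{HM,ACG}. Hence
\begin{equation}
\cL:=\lambda^{14}\otimes L_1\otimes\cdots\otimes L_n\;\cong\;K\otimes\lambda\,(2\delta)\ .
\label{KL}
\end{equation}

The model of~\cite{MS} has fermions $\psi$ valued in $\cV=\cO(1)^{\oplus4}$, and its path integral localizes on holomorphic maps $\phi:\Sigma\to\bP^3$. Let $\cI$ be the space of degree $d$ maps from stable pointed curves for which $H^1(\Sigma,\phi^*\cO(1))=0$. For $d\geq 2g-1$ this includes all maps from smooth curves. The space $\cI$ has dimension $4d+n$ and is smooth over $\Mb_{g,n}$, with relative tangent space $H^0(\Sigma,\phi^*T_{\bP^3})$. The $\psi$ zero-modes form a bundle $\cW$ with fibre $H^0(\Sigma,\phi^*\cV)$. The Euler sequence gives
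\begin{equation}
0\to H^0(\cO)\to H^0(\phi^*\cV)\to H^0(\phi^*T_{\bP^3})\to H^1(\cO)\to0\ ,
\end{equation}
so $\det\cW\cong\lambda\otimes\det T_{\cI/\Mb}$. The Berezinian of the space of bosonic and fermionic zero-modes is therefore
\begin{equation}
{\rm Ber}=K_\cI\otimes\det\cW\;\cong\;K\otimes\lambda\;\cong\;\cL(-2\delta)\ ,
\label{Ber}
\end{equation}
where pullbacks to $\cI$ are understood. On smooth curves this is Movshev's result~\cite{Movshev}.

Equation~(\ref{Ber}) is an isomorphism of line bundles, so it carries more information than the equality of curvatures that gives $c=28$. A section of $\cL$ defines a volume form with at most double poles on $\delta$, and the correlator of $n$ matter currents must supply this section. For $d\geq2g$ every smooth curve occurs as the domain of a map. The measure is then single-valued if and only if the matter correlator is a single-valued section of $\cL$.

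The matter sector is also constrained by the spectrum. Its vacuum gives the conformal supergravity vertex operators, and its states of weight one give the Yang-Mills vertex operators. To have just these states, we take the weights to be non-negative integers, with only the vacuum at weight zero and only the currents $J(X)$, $X\in\fg$, at weight one. The currents obey
\begin{equation}
J(X;u_1)\,J(Y;u_2)\sim\frac{\kappa(X,Y)}{(u_1-u_2)^2}+\frac{J([X,Y];u_2)}{u_1-u_2}\ ,
\label{OPE}
\end{equation}
so the form $\kappa$ encodes the levels.

\section{Constraints from genus one}
\label{torus}

Take $\Sigma=\bC^*/q^\bZ$ with $q=e^{2\pi\im\tau}$ and coordinate $u$. The matter partition function is holomorphic in $\tau$ and has the form
\begin{equation}
\chi(\tau)=q^{-28/24}\left(1+q\dim\fg+\cdots\right)\ .
\end{equation}
It is the matter factor in any amplitude with only gravitational external states. It is also the coefficient of the double pole in the correlator of two currents. Since $\det'\bar\partial=\eta^2$ in the frame $\rd u/u$ of $\lambda$, the corresponding section of $\lambda^{14}$ is $F\,(\rd u/u)^{14}$, with
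\begin{equation}
F=\eta^{28}\chi=1+(\dim\fg-28)\,q+\cdots\ .
\label{F}
\end{equation}
Thus $F$ must be a modular form of weight 14 for $SL(2,\bZ)$.

\subsection{The dimension of the gauge group}

The twistor oscillators and the $bc$ ghosts each contribute $\eta^2$, so the measure on the modulus of the torus is
\begin{equation}
\eta^4\chi\,\frac{\rd q}{q}=\frac{F}{\eta^{24}}\,\frac{\rd q}{q}
=\left(\frac1{q^2}+\frac{\dim\fg-4}{q}+\cdots\right)\rd q\ .
\label{residue}
\end{equation}
If $F$ has weight 14, this is a one-form on the compactified $j$-line whose only pole is at the cusp. Its residue must vanish, and so
\begin{equation}
\dim\fg=4\ .
\end{equation}
The residue in~(\ref{residue}) is the same function of $\dim\fg$ as the coefficient of the spacetime anomalies.

The space of modular forms of weight 14 is one dimensional~\cite{Serre}. It is spanned by
\begin{equation}
E_{14}=E_4^2E_6=1-24q-196632q^2-\cdots\ ,
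\end{equation}
so the whole partition function is fixed:
\begin{equation}
\chi=\frac{E_{14}}{\eta^{28}}=q^{-7/6}\left(1+4q-196870q^2+\cdots\right)\ .
\label{chi}
\end{equation}

\subsection{A global anomaly}
\label{global}

The negative coefficient in~(\ref{chi}) cannot be avoided. The relation $F(-1/\tau)=\tau^{14}F(\tau)$ forces $F(\im)=0$. If $\chi$ is an ordinary trace of $q^{L_0-c/24}$, with real weights, then $\chi(\im)$ is a sum of positive terms. Hence \emph{no matter theory whose torus amplitude is an ordinary trace gives a single-valued measure}. This is the mechanism behind the rule $c\in8\bZ$ for holomorphic vertex operator algebras~\cite{Zhu}, and~(\ref{Ber}) shows that the twistor fields do nothing to offset it. It excludes every unitary bosonic completion of a current algebra to $c=28$.

A nowhere vanishing holomorphic counterterm does not help. For $d\geq2$, the maps from a fixed torus form a projective bundle over the Jacobian with a subset of codimension at least three removed. The counterterm is constant on this space, so it multiplies $F$ by a nowhere vanishing function of $\tau$ and cannot produce a zero at $\tau=\im$.

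In~\cite{MS} the matter was realized by 28 complex fermions, and one might hope to cure the anomaly by a sum over their spin structures. The odd structure does not contribute to the partition function, and the most general sum gives
\begin{equation}
F=\epsilon_2\theta_2^{28}+\epsilon_3\theta_3^{28}+\epsilon_4\theta_4^{28}\ .
\end{equation}
The three terms are linearly independent, because $\theta_2^4$ and $\theta_4^4$ are algebraically independent and $\theta_3^4=\theta_2^4+\theta_4^4$. Acting in weight 14, $\tau\mapsto-1/\tau$ sends $\theta_3^{28}$ to $-\theta_3^{28}$ and mixes the other two terms, so $\epsilon_3=0$. The map $\tau\mapsto\tau+1$ exchanges $\theta_3^{28}$ with $\theta_4^{28}$ and reverses the sign of $\theta_2^{28}$, so $\epsilon_4=\epsilon_2=0$. No sum survives.

We therefore cannot obtain loop integrands by choosing a conventional matter theory. We will construct the correlators directly.

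\section{Factorization}
\label{factor}

We work with plumbing families. Start from a family of smooth curves over a polydisc, not necessarily connected. Besides the $x_i$, it carries pairs of points $p_e,p'_e$ with local coordinates $z_e,w_e$, for $e=1,\ldots,r$. Glue each pair by $z_ew_e=q_e$. Such families provide charts around every point of $\fM_{g,n}$ and $\Mb_{g,n}$~\cite{ACG}, in which $\delta$ is given by $q_1\cdots q_r=0$. We write $\Sigma$ for the glued family, and $\Sigma^e$ for the family in which the pair $e$ is left unglued.

By~(\ref{Ber}), the poles of the measure are determined by the matter correlators modulo $q_e^2$. We need to compare $\Sigma$ with $\Sigma^e$ to this order, in a way that does not depend on the coordinates. First order formulae of this kind go back to Fay and Yamada~\cite{Yamada}. We derive the version we need.

\subsection{Cutting a node to first order}
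\label{cut}

Fix a node, drop its label from $z,w,q,p,p'$, and work over the non-reduced divisor $q^2=0$. A function on the neck is a series $f_0+\sum_{m\geq1}(f_mz^m+f'_mw^m)$ whose coefficients depend on the moduli. Since $w=q/z$, only the first power of $w$ survives on the $z$ branch, and vice versa.

Suppose the neck has a second presentation $\tilde z\tilde w=\tilde q$. The total space of the full family is smooth at the node, and $q=0$ is the union of the divisors $z=0$ and $w=0$. After possibly exchanging the branches, we thus have $\tilde z=az$ and $\tilde w=a'w$ with $a,a'$ invertible. Writing $a=a_0+\sum(a_mz^m+b_mw^m)$, we find on the $z$ branch
\begin{equation}
\tilde z=b_1q+a_0z+a_1z^2+\cdots\pmod{q^2}\ .
\end{equation}
No negative power of $z$ appears, so $\tilde z$ and $z$ are coordinates on the same disc. The same holds on the $w$ branch. Therefore \emph{the family $\Sigma^e$ over $q^2=0$ is independent of the presentation}. The points $p,p'$ move only at order $q$. Moreover $\tilde q=a_0a'_0\,q$ modulo $q^2$, so the tensor $q\,\partial_z\otimes\partial_w$ at $(p,p')$ is also independent of the presentation.

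Next we compare the Hodge bundles. A section of $\omega$ on the neck is $f\,\rd z/z=-f\,\rd w/w$. Write its restrictions to the two branches as $\sum\alpha_mz^m\rd z$ and $\sum\alpha'_mw^m\rd w$. Expanding $f$ shows that the sections of $\omega$ on $\Sigma$ are exactly the differentials on $\Sigma^e$ with at most double poles at $p,p'$ and
\begin{equation}
\alpha_{-1}+\alpha'_{-1}=0\ ,\qquad\alpha_{-2}=-q\alpha'_0\ ,\qquad\alpha'_{-2}=-q\alpha_0\ .
\label{match}
\end{equation}

Choose an auxiliary effective divisor $D$ away from the necks, of large degree on each component. Let $H$ and $H^e$ be the bundles of global sections of $\omega(D)$ on $\Sigma$ and $\Sigma^e$. Let $P$ be the bundle of polar parts along $D$, which is common to both. Then
\begin{equation}
\lambda(\Sigma)=\det H\otimes(\det P)^{-1}\ ,\qquad\lambda(\Sigma^e)=\det H^e\otimes(\det P)^{-1}\ .
\end{equation}
The residue $\alpha_{-1}$ maps $H$ onto the trivial line bundle, so its kernel $H_0$ has $\det H_0=\det H$.

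Now choose differentials $\beta,\beta'$ on $\Sigma^e$, with poles allowed along $D$, whose only other singularities are $\rd z/z^2$ at $p$ and $\rd w/w^2$ at $p'$ respectively. Since $D$ is large we may require $\beta(p')=\beta'(p)=0$. By~(\ref{match}),
\begin{equation}
T\alpha=\alpha-q\left(\alpha'_0\,\beta+\alpha_0\,\beta'\right)
\label{T}
\end{equation}
maps $H^e$ to $H_0$. It is an isomorphism because it is one at $q=0$. Its determinant defines
\begin{equation}
\sigma_e:\lambda(\Sigma^e)\longrightarrow\lambda(\Sigma)\qquad\text{over }q^2=0\ .
\end{equation}

\emph{Up to sign, $\sigma_e$ is independent of all choices.} Under a change of coordinate, $\rd z/z^2=-\rd(1/z)$ changes by a constant factor and a regular form. The factor is compensated by the changes in $q$ and $\alpha'_0$. A new choice of coordinates or of $\beta,\beta'$ thus has the effect of shifting $\beta,\beta'$ in~(\ref{T}) by elements $\gamma,\gamma'\in H^e$ with $\gamma(p')=\gamma'(p)=0$. This multiplies $T$ by $1-qN$, where $N\alpha=\alpha'_0\gamma+\alpha_0\gamma'$, and
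\begin{equation}
\det(1-qN)=1-q\left(\gamma(p')+\gamma'(p)\right)=1\ .
\end{equation}
If $D$ is enlarged we may keep $\beta,\beta'$, and $T$ acts as the identity on the new polar parts. Exchanging the branches changes only the sign of the residue. The signs will not matter, as only $\sigma_e^{14}$ appears below.

\emph{The maps for two different nodes commute up to sign.} Work modulo $q_1^2$ and $q_2^2$, and choose the differentials $\beta_e,\beta'_e$ of each node to vanish at both points of the other node. They then satisfy~(\ref{match}) at the other node, so they may be used whether or not it is glued. In either order, the composite is
\begin{equation}
\alpha\mapsto\alpha-\sum_{e=1,2}q_e\left(\alpha'_{0,e}\,\beta_e+\alpha_{0,e}\,\beta'_e\right)\ ,
\end{equation}
onto the sections with no residue at either node.

\subsection{Two examples}
\label{examples}

Suppose first that the node separates two smooth components. We may take $\beta,\beta'$ to have no poles on $D$, each being supported on its own component. Then $T$ preserves polar parts along $D$, and $\sigma_e$ is the determinant of its restriction to holomorphic differentials.

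In particular, let the component containing $p'$ be rational, with $u=1/w$ a global affine coordinate. For $q\neq0$ the relation $z=qu$ identifies $\Sigma$ with the other component. A holomorphic differential has $\alpha'_0=0$, so $T$ leaves it unchanged on that component. Thus $\sigma_e$ is the obvious identification of Hodge bundles.

Secondly, glue $\bP^1$ to itself with $z=u$ and $w=1/u$, giving the torus of section~\ref{torus}. Take $D$ to be twice the point $u=1$. Then $H^e$ is spanned by $\alpha=\rd u/(u-1)^2$, which has $\alpha_0=1$ and $\alpha'_0=-1$. We have $\beta=\rd u/u^2-\alpha$ and $\beta'=-\rd u+\alpha$, so
\begin{equation}
T\alpha=(1-2q)\,\alpha+q\,(u^{-2}+1)\,\rd u\ .
\end{equation}
The bundle $H$ is spanned by $T\alpha$ and $\rd u/u$. Comparing polar parts at $u=1$ gives
\begin{equation}
\sigma_e(1)=\pm(1-2q)\,\frac{\rd u}{u}\ .
\label{eta}
\end{equation}
This is the first order expansion of $q^{-1/12}\eta^2$, in agreement with~(\ref{F}).

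\subsection{Conditions on the correlators}
\label{conditions}

Sewing inserts $q^{L_0}$ and a sum over states into the neck. Modulo $q^2$, only the vacuum and the currents contribute. Let $t_a$ and $t^a$ be bases of $\fg$ dual with respect to $\kappa$. A \emph{modular current system} is a collection of holomorphic sections $W_{g,n}(X_1,\ldots,X_n)$ of $\cL$ over $\fM_{g,n}$, for all $g,n\geq0$, which are multilinear in the $X_i\in\fg$ and satisfy the following conditions.

\begin{itemize}
\item[(A)] $W_{g,n}$ is invariant under the adjoint action of $\fg$ and under permutations of the pairs $(x_i,X_i)$.
\item[(B)] On smooth rational curves, $W_{0,n}=\langle0|\prod_iJ(X_i;u_i)\,\rd u_i|0\rangle$ is the vacuum correlator of the algebra~(\ref{OPE}), with $W_{0,0}=1$.
\item[(C)] At every node of every plumbing family,
\begin{equation}
W(\Sigma)=\sigma_e^{14}\Big[W(\Sigma^e)-q_e\sum_aW(\Sigma^e;t_a,t^a)\Big]\pmod{q_e^2}\ .
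\label{sew}
\end{equation}
\end{itemize}

In~(\ref{sew}) the original insertions are suppressed. The extra currents sit at $p_e$ and $p'_e$ and are evaluated on $\partial_z\otimes\partial_w$. On a disconnected curve, $W$ means the product over components. The minus sign comes from $\rd w=-\rd u/u^2$, as we will see in~(\ref{bra}).

By section~\ref{cut}, the right hand side of~(\ref{sew}) is independent of the presentation. It is therefore enough to check (C) in one chart around each point. Two further remarks shorten the check.

Firstly, \emph{only curves with a single node need be considered}. The other singular curves have codimension at least two, so a section that is holomorphic away from them extends by Hartogs' theorem. Both sides of~(\ref{sew}) are then holomorphic. Their coefficients of $q_e^0$ and $q_e^1$ agree on a dense open set, and hence everywhere.

Secondly, \emph{holomorphy and (C) are automatic at a rational tail carrying at most one marked point}. Use the coordinate $z=qu$ of section~\ref{examples}. If the tail is unmarked, $W$ is independent of $q$. This agrees with~(\ref{sew}), because $W_{0,0}=1$ and the second term is absent, $W_{0,1}$ being zero. If the tail carries $X_n$ at $u=0$, then $\rd z=q\,\rd u$, so $W$ is $q\,\rd u$ times the correlator with $X_n$ inserted at $p$. This again agrees with~(\ref{sew}), because $W_{0,2}(t^a,X_n)=-\kappa(t^a,X_n)\,\rd w\,\rd u$ at $w=0$, $u=0$.

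\subsection{The sphere and the torus}
\label{start}

The correlators in (B) are M\"obius invariant and satisfy (A)~\cite{FZ}. To check (C), place a subset $S$ of the points at $z=qu_i$. With $L_0$ the grading operator of the vacuum module, the correlator becomes
\begin{equation}
\langle0|\prod_{i\notin S}J(X_i;z_i)\,\rd z_i\;\;q^{L_0}\prod_{i\in S}J(X_i;u_i)\,\rd u_i\,|0\rangle\ ,
\end{equation}
which is holomorphic at $q=0$. The projections onto weights zero and one are $|0\rangle\langle0|$ and $\sum_aJ_{-1}(t_a)|0\rangle\langle0|J_1(t^a)$. We also have
\begin{equation}
J(t_a;z)\,\rd z\,|0\rangle\big|_{z=0}=J_{-1}(t_a)|0\rangle\,\rd z\ ,\qquad
\langle0|J(t^a;u)\,\rd u\,\big|_{w=0}=-\langle0|J_1(t^a)\,\rd w\ .
\label{bra}
\end{equation}
Together these give~(\ref{sew}). So genus zero imposes no condition on $(\fg,\kappa)$.

Now write $W_{1,0}=F\,(\rd u/u)^{14}$, with $F$ a modular form of weight 14. A genus one curve with one node is either irreducible or has an unmarked rational tail. The tail gives no condition. For the irreducible curve, (\ref{eta}) and (\ref{bra}) turn~(\ref{sew}) into
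\begin{equation}
F=(1-2q)^{14}\,(1+q\dim\fg)\pmod{q^2}\ ,
\end{equation}
which is~(\ref{F}). Hence $W_{1,0}$ exists exactly when $\dim\fg=4$, and then $F=E_{14}$. This proves the necessity in the theorem.

\section{Correlators at arbitrary genus}
\label{allgenus}

Assume from now on that $\dim\fg=4$. Order the pairs $(g,n)$ first by $g$ and then by $n$. Section~\ref{start} deals with all $(0,n)$ and with $(1,0)$. Every remaining pair has $g\geq1$ and $2g-2+n>0$. Fix such a pair, and suppose that all earlier correlators have been constructed and satisfy (A)--(C).

\subsection{The polar part}

Cut a node of a stable curve of type $(g,n)$ and mark the two new points. Each resulting component is of an earlier type. Indeed, either its genus is smaller than $g$, or the other component is rational and carries at least two of the $x_i$. In a chart of $\Mb_{g,n}$, the right hand side of~(\ref{sew}) is therefore already known. Call it $f_e$. It is a section of $\cL$ over $q_e^2=0$.

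These sections agree on overlaps. To see this, apply (C) at node 2 to the earlier correlators appearing in $f_1$. Modulo $q_1^2$ and $q_2^2$ the result is
\begin{equation}
(\sigma_1\sigma_2)^{14}\left[W-q_1W^{(1)}-q_2W^{(2)}+q_1q_2W^{(12)}\right]\ .
\end{equation}
Here all correlators are evaluated on the curve with both nodes cut, and the superscripts list the nodes at which $\sum_at_a\otimes t^a$ is inserted. By section~\ref{cut}, this expression is symmetric in the two nodes. Thus $f_1=f_2$ modulo $(q_1^2,q_2^2)$.

For a non-empty set $I$ of nodes, let $f_I$ be the truncation of $f_e$, $e\in I$, to degree at most one in each of the variables $q_{e'}$, $e'\in I$. By the agreement just shown, it does not depend on $e$. Put
\begin{equation}
f=\sum_{I\neq\emptyset}(-1)^{|I|-1}f_I\ .
\end{equation}
Modulo $q_e^2$ the terms $I$ and $I\cup\{e\}$ cancel in pairs, leaving $f=f_e$. These conditions determine $f$ modulo $(q_1\cdots q_r)^2$, and they are independent of the chart. We obtain a global section $f$ of $\cL|_{2\delta}$. It is multilinear in the $X_i$ and inherits the symmetries (A).

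We must extend $f$ to all of $\Mb_{g,n}$. Since this stack is proper, we may treat holomorphic sections as algebraic. By~(\ref{KL}) there is an exact sequence
\begin{equation}
0\to K\otimes\lambda\to\cL\to\cL|_{2\delta}\to0\ .
\label{seq}
\end{equation}
For each choice of the $X_i$, the extension exists if and only if the connecting homomorphism sends $f$ to zero. We denote the image of $f$ by
\begin{equation}
o\in H^1(\Mb_{g,n},K\otimes\lambda)\ .
\end{equation}

\subsection{Reduction to a fixed curve}

Let $B=\Mb_g$ if $g\geq2$, and $B=\Mb_{1,1}$ if $g=1$. Let $\pi:\Mb_{g,n}\to B$ be the forgetful map. We claim that \emph{a class in $H^1(\Mb_{g,n},K\otimes\lambda)$ is zero if it vanishes on the fibre of $\pi$ over every smooth curve}.

We use three known results.
\begin{itemize}
\item[(i)] If $Z$ is a smooth complex projective variety, $L$ is a semi-ample line bundle and $s\neq0$ is a section of $L^m$ with $m>0$, then multiplication by $s$ is injective from $H^i(Z,K_Z\otimes L^k)$ to $H^i(Z,K_Z\otimes L^{k+m})$ for all $i\geq0$ and $k\geq1$~\cite[Theorem 2.2]{Kollar}.
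\item[(ii)] There is a finite surjective map $h:Z\to\Mb_{g,n}$ from a smooth projective variety~\cite{KV}.
\item[(iii)] A positive power of $\lambda$ on $B$ is the pullback of an ample line bundle on a projective variety $Y$, namely the image of $B$ in the Satake compactification~\cite{FC}. By Torelli's theorem the coarse space of $B$ is birational to $Y$. The bundle $\lambda$ on $\Mb_{g,n}$ is pulled back from $B$.
\end{itemize}

Choose a hypersurface section of $Y$ containing the image of the singular curves, and also the locus over which the coarse space of $B$ is not isomorphic to $Y$. It defines a non-zero section $s$ of some $\lambda^m$. The open set $U=\{s\neq0\}\subset B$ consists of smooth curves and has an affine coarse space.

Apply (i) with $L=h^*\lambda$, and let $Z_s\subset Z$ be the preimage of $U$. The group $H^1(Z_s,K_Z\otimes L)$ is the direct limit of the groups $H^1(Z,K_Z\otimes L^{1+jm})$ under multiplication by $s$. Hence restriction from $Z$ to $Z_s$ is injective on $H^1(K_Z\otimes L)$. Pullback from $\Mb_{g,n}$ to $Z$ is also injective, since the trace of differential forms splits $K\to h_*K_Z$. The composite of these two injections factors through the restriction
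\begin{equation}
H^1(\Mb_{g,n},K\otimes\lambda)\longrightarrow H^1(\pi^{-1}U,K\otimes\lambda)\ ,
\end{equation}
which is therefore injective.

Quasi-coherent sheaves on $U$ have no higher cohomology, so the target is $H^0(U,R^1\pi_*(K\otimes\lambda))$. Over $U$ the map $\pi$ is smooth and projective. This direct image is then, up to a line bundle from $U$, a bundle of Hodge cohomology groups. It is locally free and commutes with restriction to fibres. A section that vanishes in every fibre is zero, which proves the claim.

\subsection{The Ward identity}

Fix a smooth curve $C$, and let $\Phi$ be the fibre of $\pi$ over it. For $g\geq2$, $\Phi$ is the Fulton-MacPherson compactification~\cite{FM} of the configuration space of $n$ points on $C$, and it has a birational morphism to $C^n$. For $g=1$ the point $x_1$ is held fixed, and $\Phi$ has a birational morphism to $C^{n-1}$. Write $C^k$ for the target in either case. If $k=0$ there is nothing to prove.

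The bundle $K\otimes\lambda$ restricts to $K_\Phi$. By birational invariance and the K\"unneth formula,
\begin{equation}
H^1(\Phi,K_\Phi)\cong H^1(C^k,K_{C^k})\cong\bigoplus_i\;H^1(C,K_C)\otimes H^0(C,K_C)^{\otimes(k-1)}\ ,
\label{kunneth}
\end{equation}
where $i$ labels the factor that carries $H^1$.

Let $C_i\subset\Phi$ be a copy of $C$ along which $x_i$ moves while the other points stay fixed and distinct. The map $\Phi\to C^k$ is an isomorphism near $C_i$. Restriction to $C_i$ kills all summands in~(\ref{kunneth}) except the $i$th, which it evaluates at the fixed points. So a class is zero if it vanishes on all the curves $C_i$.

The curve $C_i$ meets $\delta$ transversally at the points $x_i=x_j$. Up to a constant line, the sequence~(\ref{seq}) restricts on it to the sequence of polar parts for $K_C\subset K_C(2\sum_{j\neq i}x_j)$. The restriction of $o$ to $H^1(C,K_C)\cong\bC$ is therefore the sum of the residues prescribed by $f$.

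To compute these residues, take a coordinate $z$ centred at $x_j$ and put $q=z(x_i)$. On the rational tail with $z=qu$, the points $x_i$ and $x_j$ lie at $u=1$ and $u=0$. The three-point function is
\begin{equation}
W_{0,3}(X_1,X_2,X_3)=\frac{\kappa([X_1,X_2],X_3)\,\rd u_1\,\rd u_2\,\rd u_3}{(u_1-u_2)(u_1-u_3)(u_2-u_3)}\ .
\end{equation}
With $t^a$ inserted at $w=0$ it equals $-\kappa([X_i,X_j],t^a)\,\rd u_i\,\rd u_j\,\rd w$. Since $\rd u_i\,\rd u_j=\rd z_i\,\rd z_j/q^2$, equation~(\ref{sew}) prescribes the polar part
\begin{equation}
\left(\frac{\kappa(X_i,X_j)\,W_{g,n-2}}{(z_i-z_j)^2}+\frac{W_{g,n-1}(\ldots,[X_i,X_j],\ldots)}{z_i-z_j}\right)\rd z_i\,\rd z_j\ ,
\label{polar}
\end{equation}
where the commutator is inserted at $x_j$ and evaluated on $\partial_z$. This is the operator product~(\ref{OPE}). The sum of the residues in $x_i$ is
\begin{equation}
\sum_{j\neq i}W_{g,n-1}(\ldots,[X_i,X_j],\ldots)=0\ ,
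\end{equation}
by the $\fg$-invariance of $W_{g,n-1}$. Thus $o$ vanishes on every $C_i$, and hence on $\Phi$. By the previous subsection, $o=0$.

\subsection{Completing the induction}

The multilinear extensions of $f$ now form a non-empty affine space, modelled on the finite dimensional vector space
\begin{equation}
H^0(\Mb_{g,n},K\otimes\lambda)\otimes(\fg^\vee)^{\otimes n}\ .
\label{freedom}
\end{equation}
Since $f$ is invariant, the permutation group and a compact form of the adjoint group act on this affine space. Averaging over them gives an extension $W_{g,n}$ satisfying (A). By construction it satisfies (C) on stable curves.

An unstable curve of type $(g,n)$ with one node has a rational tail with at most one marked point. The two remarks in section~\ref{conditions} therefore extend $W_{g,n}$ to all of $\fM_{g,n}$, and show that (C) holds there. This completes the induction and proves the existence statement of the theorem.

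\section{Loop integrands}
\label{integrands}

Let the external Yang-Mills states be $a_iX_i$, where each $a_i$ is a $\bar\partial$-closed $(0,1)$-form on a region of twistor space, depending polynomially on $\psi$. Using~(\ref{Ber}) to regard $W_{g,n}$ as a volume form, we set
\begin{equation}
I_{g,n,d}=\int\rd^{4(d+1-g)}\psi\;\;W_{g,n}(X_1,\ldots,X_n)\wedge{\rm ev}_1^*a_1\wedge\cdots\wedge{\rm ev}_n^*a_n\ ,
\end{equation}
where ${\rm ev}_i$ evaluates the supermap at $x_i$. This is a single-valued form of type $(4d+n,n)$ on the part of $\cI$ where the wavefunctions are defined. It has at most double poles on $\delta$, and their coefficients are fixed by~(\ref{sew}) in terms of earlier correlators. At genus zero, (B) makes it the usual tree integrand for the current algebra $(\fg,\kappa)$, including the multi-trace terms.

\subsection{Uniqueness at one loop}

Put $u=e^\xi$ on the torus. Suppose two systems agree before the type $(1,n)$. The difference of their $n$-point functions then vanishes to second order on $\delta$. By~(\ref{polar}) it has no poles when points collide, so it is
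\begin{equation}
H(\tau)\,\rd\xi_1\cdots\rd\xi_n\,(\rd\xi)^{14}\ ,
\end{equation}
where $H$ has weight $14+n$. Vanishing to second order at the nodal curve means that $H=O(q^2)$. Hence $H/\eta^{48}$ is a holomorphic modular form of weight $n-10$, which is zero for $n\leq9$. This proves the last statement of the theorem.

\subsection{The two-point function}

There are no modular forms of weight 15, so $W_{1,1}=0$. Suppressing the differentials, (\ref{polar}) then gives
\begin{equation}
W_{1,2}(X,Y)=\kappa(X,Y)\,E_{14}\,\wp(\xi_2-\xi_1)+H_{16}\ ,
\end{equation}
where $H_{16}$ has weight 16 and $\wp$ is the Weierstrass function of the lattice $2\pi\im(\bZ+\tau\bZ)$. With $v=u_2/u_1$ and $R=v/(1-v)^2$, we have
\begin{equation}
\wp=\tfrac1{12}+R+q\,(v+v^{-1}-2)+O(q^2)\ .
\end{equation}

By~(\ref{bra}), the second term of~(\ref{sew}) is $q$ times the trace of $\sum_mJ_m(X)J_{-m}(Y)\,v^m$ over the states of weight one. The term $m=0$ gives the Killing form ${\rm tr}_{\rm ad}(XY)$. Each $m\geq1$ gives $4m\,\kappa(X,Y)\,v^m$, and $m=\pm1$ give an additional $\kappa(X,Y)\,v^{\pm1}$. Thus, modulo $q^2$,
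\begin{equation}
W_{1,2}=(1-28q)\left[\kappa R+q\kappa\,(4R+v+v^{-1})+q\,{\rm tr}_{\rm ad}(XY)\right]\ ,
\end{equation}
with $\kappa=\kappa(X,Y)$. Comparing the two expressions, all dependence on $v$ cancels and
\begin{equation}
H_{16}=-\tfrac1{12}\kappa+q\left(4\kappa+{\rm tr}_{\rm ad}(XY)\right)+O(q^2)\ .
\end{equation}
The forms of weight 16 are spanned by $E_4^4=1+960q+\cdots$ and $E_4\eta^{24}=q+\cdots$. We conclude that
\begin{equation}
W_{1,2}(X,Y)=\kappa(X,Y)\left(E_{14}\,\wp-\tfrac1{12}E_4^4+84\,E_4\eta^{24}\right)+{\rm tr}_{\rm ad}(XY)\,E_4\eta^{24}\ .
\end{equation}
This has the general shape found in~\cite{DG1,DG2}, with the functions of $\tau$ that were left free there now determined.

\section{Discussion}
\label{discussion}

Modular invariance and factorization select the same two gauge algebras as spacetime anomaly cancellation. The obstruction occurs once, in the torus partition function, where it is the residue $\dim\fg-4$. No later step of the induction imposes a condition. This parallels the one-loop origin of the spacetime anomaly. It depends on the extra factor of $\lambda$ in~(\ref{Ber}), which comes from the trivial summand in the Euler sequence and allows the injectivity theorem to be applied.

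Three questions remain. The first is whether the correlators can be chosen to come from an operator algebra. Condition (C) controls the poles of the measure, but we have not interpreted the higher powers of $q$ as sums over states. By section~\ref{global}, such an algebra would need anticommuting fields of integer spin, with~(\ref{chi}) as its supercharacter. We do not know whether one exists, and its existence might restrict the levels.

The second is the freedom~(\ref{freedom}) of adding forms that are regular on $\delta$. It is absent at one loop for fewer than ten currents, but we have no principle that fixes it in general. The third is the choice of contour in the space of maps, already a difficulty at tree level in~\cite{MS}. A contour, and a treatment of the boundary poles, are needed before the forms $I_{g,n,d}$ can be compared with loop amplitudes in spacetime.

\end{document}
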